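\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\ant}{\mathsf{s}}

\title{Short Proofs for Poset Hopf Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanchez proved that a monoid and a comonoid in species are dual whenever their structure maps form a Galois connection. The same paper shows that a set Hopf monoid admits such a connection exactly when it is commutative and cocommutative, and expresses the antipode in that case through characteristic polynomials.

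We prove these theorems directly from the axioms, over any field. Duality is a single evaluation of a dual basis. Commutativity and cocommutativity follow from the antisymmetry of the order, without linear algebra or induction. The converse and the antipode formula both follow from one identity for set partitions.
\end{abstract}

\maketitle

\section{Introduction}

A combinatorial Hopf algebra is often easier to understand once its natural basis has been M\"obius inverted along a partial order. Aguiar and Sottile \cite{AS} used this device for permutations. Crapo and Schmitt \cite{CS} used it for matroids and suggested that it belongs to a general theory. Sanchez \cite{San19,San} developed such a theory in the language of species. We give simpler proofs of its main results, namely all five theorems in the introduction of \cite{San}.

Suppose that $\bF$ assigns a finite poset $\bF[I]$ to each finite set $I$, and carries both a monoid structure $\square$ and a comonoid structure $\Delta$. The two structures are an \textbf{adjoint pair} if
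\begin{equation}\label{eq:adj}
\Delta_{S,T}(x)\le (y,z)\iff x\le y\sq z
\end{equation}
for all $x\in\bF[S\sqcup T]$, $y\in\bF[S]$ and $z\in\bF[T]$. The \textbf{inverted basis} of the linearization $\kk\bF[I]$ consists of the vectors $\omega_x=\sum_{y\ge x}\mu(x,y)\,y$. We write $\omega_x^*$ for the dual basis.

\begin{theorem}[{\cite[Theorem 1.1]{San}}]\label{thm:dual}
For every adjoint pair, $x\mapsto\omega_x^*$ is an isomorphism of monoids from $(\kk\bF,\square)$ to $(\kk\bF^*,\Delta^*)$.
\end{theorem}

The original proof first computes $\Delta(\omega_x)$ using Rota's theorem on Galois connections \cite{Rota} and the M\"obius function of a product. We skip this computation. The functional $\omega_z^*$ is the indicator function of $\{x: x\le z\}$, so the theorem is a restatement of \eqref{eq:adj}. The ingredients already occur in \cite[proof of Theorem 3.9]{San}, and the linear reading of a Galois connection is older; see \cite{AF}. Our observation here is only that nothing else is needed. The formula for $\Delta(\omega_x)$ becomes a corollary, as does the next theorem. A related axiomatic treatment of inverted bases in Hopf algebras is given in \cite{BGLPV}.

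\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{San}}]\label{thm:prim}
Every adjoint pair has the following properties.
\begin{enumerate}
\item The vector $\omega_x$ is primitive exactly when $x$ is $\square$-indecomposable, and these vectors are a basis of the primitives.
\item If factorization into $\square$-indecomposables is unique, then $(\kk\bF,\Delta)$ is cofree. If $\square$ is commutative and factorization is unique up to order, then $(\kk\bF,\Delta)$ is cofree cocommutative.
\end{enumerate}
\end{theorem}

A Hopf monoid is \textbf{self-adjoint} if its own product and coproduct are an adjoint pair. The largest simplification is in the classification of these objects.

\begin{theorem}[{\cite[Theorem 1.5]{San}}]\label{thm:class}
A set Hopf monoid can be ordered so as to be self-adjoint if and only if it is both commutative and cocommutative.
\end{theorem}

For the forward implication, Sanchez adapts an argument of Zelevinsky \cite{Zel}. A bilinear form splits the linearization into primitives and decomposables, an induction shows that commutators lie in both summands, and cocommutativity is deduced by duality. We argue in the poset instead. In every set Hopf monoid $\Delta_{S,T}(zy)=(y,z)$, so \eqref{eq:adj} gives $zy\le yz$, and equality follows by symmetry.

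For the reverse implication we use, as Sanchez does, Marberg's \textbf{reassembly order} \cite[Theorem G]{Mar}. Here $x\le_r y$ means that $y$ is obtained by cutting $x$ along a set partition and multiplying the pieces. The properties of this order are quoted in \cite{San}. We prove what we need from the action of the partition lattice, which is an instance of the characteristic operations of Aguiar and Mahajan \cite{AM13}, \cite[Chapter 10]{AM20}.

The same action gives the antipode. Let $\ell(z)$ be the number of indecomposable factors of $z$. The \textbf{characteristic polynomial} of an interval in the reassembly order is
\begin{equation}\label{eq:char}
p_{[x,y]}(t)=\sum_{x\le_r z\le_r y}\mu(z,y)\,t^{\ell(z)}.
\end{equation}
The definition printed in \cite{San} has $\mu(x,z)$ in place of $\mu(z,y)$. Remark \ref{rem:mu} shows that this must be corrected.

\begin{theorem}[{\cite[Theorem 1.4]{San}}]\label{thm:anti}
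The antipode of a self-adjoint Hopf monoid is
\[
\ant_I(x)=\sum_{y\ge_r x}p_{[x,y]}(-1)\,y .
\]
\end{theorem}

The proof in \cite{San} uses the product and coproduct of the inverted basis, together with Stover's structure theorem \cite{Sto}. Ours uses none of these. It is modelled on the computation of the chromatic polynomial by M\"obius inversion \cite{Rota}. Other antipode formulas in the commutative and cocommutative case are due to Benedetti and Bergeron \cite{BB}, who use orientations of hypergraphs, and to Foissy \cite[Proposition 7.2.29]{Foi}, who evaluates a polynomial invariant at $-1$.

Section 2 fixes the definitions. Section 3 proves Theorems \ref{thm:dual} and \ref{thm:prim}. Section 4, which is independent of Section 3, proves Theorems \ref{thm:class} and \ref{thm:anti}. None of these proofs relies on a cited result. Section 5 works out the standard examples.

\section{Posets and Hopf Monoids}

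We recall the framework of \cite{San}, stating the axioms in terms of elements.

\subsection{Poset Background}
Fix a field $\kk$ of any characteristic. For a finite poset $P$, let $\zeta(x,y)$ be $1$ if $x\le y$ and $0$ otherwise. The matrix $\zeta$ is unitriangular, and its inverse is the \textbf{M\"obius function} $\mu$. Hence the vectors $\omega_x=\sum_y\mu(x,y)\,y$ are a basis of $\kk P$, and $x=\sum_z\zeta(x,z)\,\omega_z$. In terms of the dual basis, this says
\begin{equation}\label{eq:zeta}
\omega_z^*(x)=\zeta(x,z).
\end{equation}

Two maps $f:P\to Q$ and $g:Q\to P$ are a \textbf{Galois connection} if $f(x)\le y$ is equivalent to $x\le g(y)$. Such maps automatically preserve order. Indeed, if $x\le x'$, then $x\le x'\le g(f(x'))$, so $f(x)\le f(x')$. The argument for $g$ is dual. Products of posets are ordered componentwise.

\subsection{Species, Monoids, and Comonoids}
A \textbf{set species} $\bF$ is a functor from finite sets and bijections to finite sets. We always assume $\bF[\emptyset]=\{1\}$. In a \textbf{poset species}, each $\bF[I]$ is a poset and relabelling preserves order.

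\begin{definition}
A \textbf{monoid} structure on $\bF$ is a family of maps $\bF[S]\times\bF[T]\to\bF[S\sqcup T]$ that commutes with relabelling, is associative, and has unit $1$.

A \textbf{comonoid} structure is a family of maps $\Delta_{S,T}:\bF[S\sqcup T]\to\bF[S]\times\bF[T]$ that commutes with relabelling, is coassociative, and satisfies $\Delta_{I,\emptyset}(x)=(x,1)$ and $\Delta_{\emptyset,I}(x)=(1,x)$.

On a poset species, these maps are required to preserve order.
\end{definition}

Extending linearly gives structures on $\kk\bF$. The dual of a comonoid is the monoid $(\kk\bF^*,\Delta^*)$ with product $f\cdot g=(f\otimes g)\circ\Delta_{S,T}$.

\begin{definition}
A \textbf{set Hopf monoid} $\bH$ is a monoid, with product written $m_{S,T}(y,z)=yz$, that is also a comonoid and satisfies the following compatibility axiom. Let $U\sqcup V=S\sqcup T$, $u\in\bH[U]$ and $v\in\bH[V]$. If
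\[
\Delta_{U\cap S,\,U\cap T}(u)=(u_1,u_2)\quad\text{and}\quad\Delta_{V\cap S,\,V\cap T}(v)=(v_1,v_2),
\]
then $\Delta_{S,T}(uv)=(u_1v_1,u_2v_2)$.

We call $\bH$ \textbf{commutative} if $yz=zy$ always holds, and \textbf{cocommutative} if $\Delta_{S,T}(x)=(a,b)$ always implies $\Delta_{T,S}(x)=(b,a)$.
\end{definition}

Along the decomposition $(S,T)$, an element $y\in\bH[S]$ splits as $(y,1)$ and an element $z\in\bH[T]$ splits as $(1,z)$. Compatibility therefore gives
\begin{equation}\label{eq:split}
\Delta_{S,T}(yz)=(y,z)=\Delta_{S,T}(zy)
\end{equation}
in every set Hopf monoid.

As in \cite{San}, the \textbf{antipode} of $\kk\bH$ is defined by Takeuchi's formula
\begin{equation}\label{eq:tak}
\ant_I(x)=\sum_{A\vDash I}(-1)^{|A|}\,m_A\Delta_A(x).
\end{equation}
Here $A$ runs over the ordered partitions of $I$ into nonempty blocks, $|A|$ is the number of blocks, and $m_A$ and $\Delta_A$ are the iterated structure maps.

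\begin{remark}
Our conventions lose no generality. First, \cite{San} also allows \eqref{eq:adj} with both inequalities reversed. Passing to the opposite order reduces that case to ours. Second, \cite{San} speaks of locally finite posets, but the $\omega_x$ are a basis only if each element has finitely many elements above it. Under that hypothesis all of our arguments are unchanged, except that the $\omega_x^*$ span the dual space only when the poset is finite. The proof of Theorem \ref{thm:class} needs no finiteness of $\bH[I]$ at all.
\end{remark}

\section{Adjoint Pairs}

Throughout this section, $(\bF,\square)$ and $(\bF,\Delta)$ are an adjoint pair.

\subsection{Duality}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The map $x\mapsto\omega_x^*$ takes a basis to a basis, commutes with relabelling, and preserves the unit. For $y\in\bF[S]$, $z\in\bF[T]$ and $x\in\bF[S\sqcup T]$, equations \eqref{eq:zeta} and \eqref{eq:adj} give
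\[
(\omega_y^*\cdot\omega_z^*)(x)=\zeta\bigl(\Delta_{S,T}(x),(y,z)\bigr)=\zeta(x,y\sq z)=\omega_{y\sq z}^*(x).
\]
So the map also preserves products.
\end{proof}

In coordinates, the theorem says that the coefficient of $\omega_y\otimes\omega_z$ in $\Delta_{S,T}(v)$ is the coefficient of $\omega_{y\sq z}$ in $v$. Taking $v=\omega_x$ recovers \cite[Theorem 3.3]{San}:
\begin{equation}\label{eq:cop}
\Delta_{S,T}(\omega_x)=\sum_{\substack{y\in\bF[S],\ z\in\bF[T]\\ y\sq z=x}}\omega_y\otimes\omega_z .
\end{equation}

\subsection{Primitives and Cofreeness}
Let $I$ be nonempty. An element of $\bF[I]$ is \textbf{indecomposable} if it is not a product of two elements with nonempty label sets. A vector $v\in\kk\bF[I]$ is \textbf{primitive} if $\Delta_{S,T}(v)=0$ whenever $S$ and $T$ are nonempty.

Write $\bq[I]$ for the set of indecomposables in $\bF[I]$. The \textbf{cofree comonoid} on $\bq$ has as its basis on $I$ the lists $(x_1,\dots,x_k)$ of indecomposables whose label sets partition $I$. Its coproduct $\Delta_{S,T}$ cuts a list into an initial part on $S$ and a final part on $T$, and is zero if no such cut exists. The \textbf{cofree cocommutative comonoid} is defined likewise, with unordered collections and their divisions into two subcollections.

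\begin{proof}[Proof of Theorem \ref{thm:prim}]
(1) By the coordinate form of Theorem \ref{thm:dual}, a vector $v$ is primitive exactly when the coefficient of $\omega_x$ in $v$ vanishes for every decomposable $x$.

(2) By unique factorization, $(x_1,\dots,x_k)\mapsto\omega_{x_1\sq\cdots\sq x_k}$ is a bijection of bases, and it commutes with relabelling. Moreover, $y\sq z=x$ holds exactly when the factor lists of $y$ and $z$ concatenate to that of $x$. So \eqref{eq:cop} says that this bijection preserves coproducts. In the commutative case, replace lists by unordered collections and concatenation by union.
\end{proof}

\begin{example}
Order the simple graphs on $I$ by inclusion of edge sets. Let $\Delta_{S,T}$ take the two induced subgraphs, and let $G\sq H$ be the join of $G$ and $H$. As observed in \cite{San}, this is an adjoint pair. The primitives therefore have a basis consisting of the $\omega_G$ for which $G$ has connected complement.
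\end{example}

\section{Self-Adjoint Hopf Monoids}

We first order a commutative and cocommutative Hopf monoid so that it becomes self-adjoint. We then show that there are no other self-adjoint Hopf monoids, and compute the antipode.

\subsection{Reassembly Order}
Let $\bH$ be a commutative and cocommutative set Hopf monoid. For $x\in\bH[I]$ and $I=S\sqcup T$, let $x|_S$ be the first component of $\Delta_{S,T}(x)$. Then $x|_I=x$, and cocommutativity gives $\Delta_{S,T}(x)=(x|_S,x|_T)$. Coassociativity gives $(x|_S)|_R=x|_R$ for $R\subseteq S$. Compatibility gives $(yz)|_R=y|_{R\cap S}\,z|_{R\cap T}$ for $y\in\bH[S]$, $z\in\bH[T]$ and $R\subseteq I$.

For a set partition $\pi$ of $I$, put
\[
x_\pi=\prod_{B\in\pi}x|_B .
\]
Thus $x_\pi=m_A\Delta_A(x)$ for any ordering $A$ of the blocks of $\pi$, and we also denote this element by $x_A$. Let $\pi|_R$ be the partition that $\pi$ induces on $R\subseteq I$. The rules above give
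\begin{equation}\label{eq:res}
(x_\pi)|_R=\prod_{B\in\pi}x|_{B\cap R}=(x|_R)_{\pi|_R}.
\end{equation}
Multiplying \eqref{eq:res} over the blocks $R$ of a second partition $\sigma$, we obtain
\begin{equation}\label{eq:act}
(x_\pi)_\sigma=x_{\pi\wedge\sigma},
\end{equation}
where $\pi\wedge\sigma$ is the coarsest common refinement. We write $x\le_r y$ if $y=x_\pi$ for some $\pi$.

\begin{proposition}\label{prop:order}
The relation $\le_r$ is a partial order that makes $\bH$ self-adjoint.
\end{proposition}

\begin{proof}
The coarsest partition gives reflexivity, and \eqref{eq:act} gives transitivity. If $y=x_\pi$ and $x=y_\sigma$, then $x=x_{\pi\wedge\sigma}$, so $y=x_\pi=x_{\pi\wedge\sigma\wedge\pi}=x$. Hence $\le_r$ is a partial order. Relabelling preserves it, since it commutes with $m$ and $\Delta$.

It remains to check \eqref{eq:adj}, which also implies that $m$ and $\Delta$ preserve order. If $y=(x|_S)_\rho$ and $z=(x|_T)_\tau$, then $yz=x_{\rho\cup\tau}$. Conversely, if $yz=x_\pi$, then \eqref{eq:split} and \eqref{eq:res} give $y=(x|_S)_{\pi|_S}$ and $z=(x|_T)_{\pi|_T}$.
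\end{proof}

\begin{example}\label{ex:graphs}
Graphs form a commutative and cocommutative Hopf monoid under disjoint union and induced subgraphs. The graph $G_\pi$ keeps those edges of $G$ that lie within a block of $\pi$. The graphs above $G$ in the reassembly order are its flats.
\end{example}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
One direction is Proposition \ref{prop:order}. For the other, let $\bH$ be self-adjoint with respect to some order $\le$.

Take $y\in\bH[S]$ and $z\in\bH[T]$. By \eqref{eq:split} we have $\Delta_{S,T}(zy)=(y,z)$, so \eqref{eq:adj} gives $zy\le yz$. Exchanging $y$ and $z$ gives $yz\le zy$. Hence $\bH$ is commutative.

Now let $\Delta_{S,T}(x)=(a,b)$ and $\Delta_{T,S}(x)=(b',a')$. By \eqref{eq:adj} we have $x\le ab=ba$, and then \eqref{eq:adj} for $(T,S)$ gives $(b',a')\le(b,a)$. Exchanging $S$ and $T$ gives $(a,b)\le(a',b')$. Hence $\bH$ is cocommutative.
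\end{proof}

\subsection{Antipode}
Let $\bH$ be self-adjoint. It is commutative and cocommutative by Theorem \ref{thm:class}, so it has a reassembly order. From now on $\zeta$, $\mu$ and $\omega$ refer to that order. Say that $\pi$ \textbf{fixes} $z$ if $z_\pi=z$. The unique factorization in the next lemma is also known from \cite{Mar}.

\begin{lemma}\label{lem:fix}
Let $x,z\in\bH[I]$.
\begin{enumerate}
\item We have $x_\pi\le_r z$ if and only if $x\le_r z$ and $\pi$ fixes $z$.
\item The partitions that fix $z$ are the coarsenings of a single partition $c(z)$.
\item Up to order, $z=\prod_{B\in c(z)}z|_B$ is the only factorization of $z$ into indecomposables. In particular, $c(z)$ has $\ell(z)$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:act}, each side says that $z=x_{\pi\wedge\sigma}$ for some $\sigma$.

(2) The coarsest partition fixes $z$, and by \eqref{eq:act} the partitions fixing $z$ are closed under $\wedge$. So there is a finest one, $c=c(z)$. If $\pi$ is coarser than $c$, then $z_\pi=(z_c)_\pi=z_c=z$.

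(3) If $z=\prod_{B\in\pi}u_B$ with $u_B\in\bH[B]$, then restriction to $B$ gives $u_B=z|_B$. So the factorizations of $z$ correspond to the partitions that fix $z$. For $\pi=c$ no factor decomposes, since $c$ is finest. For any other such $\pi$, some block $B$ is split by $c$, and then $z|_B=(z|_B)_{c|_B}$ decomposes by \eqref{eq:res}.
\end{proof}

Since $\binom{-1}{k}=(-1)^k$, Theorem \ref{thm:anti} is the case $t=-1$ of the following identity.

\begin{theorem}\label{thm:power}
For every $x\in\bH[I]$ and every integer $t$,
\[
\sum_{A\vDash I}\binom{t}{|A|}\,x_A=\sum_{y\ge_r x}p_{[x,y]}(t)\,y .
\]
\end{theorem}

\begin{proof}
Call the left side $v$. By \eqref{eq:zeta} and Lemma \ref{lem:fix}(1),
\[
\omega_z^*(v)=\zeta(x,z)\sum_{\substack{A\vDash I\\ z_A=z}}\binom{t}{|A|}.
\]
By Lemma \ref{lem:fix}(2), the last sum runs over the ordered partitions of the set $c(z)$. For $t>0$ it counts the maps $c(z)\to\{1,\dots,t\}$ according to their lists of nonempty fibers, so it equals $t^{\ell(z)}$. Both expressions are polynomials in $t$, so this equality of integers holds for every $t$. Therefore
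\[
v=\sum_{z\ge_r x}t^{\ell(z)}\,\omega_z=\sum_{y\ge_r x}\ \sum_{x\le_r z\le_r y}\mu(z,y)\,t^{\ell(z)}\,y.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:mu}
Let $x$ be the graph with two vertices and one edge, and let $y$ be the edgeless graph on the same vertices. Formula \eqref{eq:tak} gives $\ant_I(x)=-x+2y$. Definition \eqref{eq:char} gives $p_{[x,y]}(t)=t^2-t$, whose value at $-1$ is $2$. With $\mu(x,z)$ in place of $\mu(z,y)$ one would get $t-t^2$ and the wrong coefficient $-2$. The slip in \cite{San} is confined to the definition and the last step of the proof. The antipode formulas computed there for graphs, set partitions and simplicial complexes agree with \eqref{eq:char}.
\end{remark}

\section{Examples}

Take $\kk=\mathbb{Q}$ and let $n$ be a positive integer. Comparing coefficients in Theorem \ref{thm:power} shows that $p_{[x,y]}(n)$ counts the colorings $I\to\{1,\dots,n\}$ whose partition $\pi$ into color classes satisfies $x_\pi=y$. This recovers the known antipodes below without computing a M\"obius function.

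\subsection{Set Partitions}
In the Hopf monoid of set partitions, the product is union and the coproduct is restriction, so $x_\pi=x\wedge\pi$. Suppose that $y$ divides each block $B$ of $x$ into $\lambda_B$ blocks. A coloring takes $x$ to $y$ exactly when it is constant on the blocks of $y$ and gives distinct colors to those inside the same $B$. Hence $p_{[x,y]}(t)=\prod_{B\in x}t(t-1)\cdots(t-\lambda_B+1)$, and we obtain the formula of \cite{AA},
\[
\ant_I(x)=\sum_{y\text{ refines }x}(-1)^{\ell(y)}\Bigl(\prod_{B\in x}\lambda_B!\Bigr)\,y .
\]

\subsection{Graphs, Simplicial Complexes, and Hypergraphs}
In Example \ref{ex:graphs}, a coloring takes $G$ to a flat $H$ exactly when its monochromatic edges are the edges of $H$. So $p_{[G,H]}$ is the chromatic polynomial of the contraction $G/H$, which has $\ell(H)$ vertices. Stanley \cite{Sta} proved that the chromatic polynomial of a graph $K$ on $k$ vertices takes the value $(-1)^k a(K)$ at $-1$, where $a(K)$ counts acyclic orientations. This gives the formula of \cite{HM,AA},
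\[
\ant_I(G)=\sum_{H\text{ flat of }G}(-1)^{\ell(H)}\,a(G/H)\,H .
\]

Simplicial complexes and hypergraphs also form Hopf monoids under disjoint union and restriction. A face of a complex is monochromatic exactly when all of its edges are. So the antipode coefficients of a complex are those of its $1$-skeleton, as found in \cite{BHM}.

For hypergraphs, $p_{[G,H]}(n)$ counts the colorings of $G$ whose monochromatic hyperedges are exactly those of $H$. If $G$ is a single hyperedge on three vertices and $H$ has no hyperedges, then $H$ covers $G$ and $p_{[G,H]}(t)=t^3-t$. Thus $\ell$ need not be a rank function of the reassembly order, and our proof does not require it to be one.

\end{document}
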